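\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fancybox}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{algbox}
{\par\medskip\noindent\begin{Sbox}\begin{minipage}{0.96\linewidth}}
{\end{minipage}\end{Sbox}\fbox{\TheSbox}\par\medskip}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title{Deterministic Parallel Batch-Dynamic Connectivity\\ with an Optimal Communication Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

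\begin{document}
\maketitle

\begin{abstract}
We study graph connectivity under batches of edge insertions and deletions in the massively parallel computation (\MPC{}) model with $n^\epsilon$ words per machine. Dhulipala, Durfee, Kulkarni, Peng, Sawlani and Sun gave a randomized algorithm that processes $k$ updates in $O(1/\alpha^2)$ rounds with $\Otil(kn^\alpha)$ communication, provided that this much data fits on one machine. Later algorithms accept larger batches, but may send $\Omega(n)$ words per batch.

We give a deterministic algorithm that processes any batch of $k\le n^\epsilon$ updates in $O(1/\alpha)$ rounds with $O(kn^\alpha)$ communication in the worst case. It uses linear total space, maintains the exact minimum spanning forest, and answers connectivity queries with $O(1/\alpha)$ words each. The main tool is a cycle basis that has low congestion, respects the edge weights, and can be computed by a constant number of sorting steps.

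We also prove a matching unconditional lower bound. With memory $s$ per machine, an algorithm that sends $U$ words per update and $t$ words per query must have $t\log(U\log n)=\Omega(\log(n/s))$. This holds on forests, with randomization and amortization, and with polynomially many rounds.
\end{abstract}

\section{Introduction}

The Massively Parallel Computation (\MPC{}) model~\cite{KSV10} describes a cluster whose machines each hold a small part of the input and exchange messages in synchronous rounds. Its two main costs are the number of rounds and the amount of communication. When a machine holds only $s=n^\epsilon$ words of an $n$-vertex graph, deciding connectivity from scratch is conjectured to take $\Omega(\log n)$ rounds. A graph that changes gradually need not be processed from scratch, however. One can hope to absorb each batch of changes in a constant number of rounds, with communication close to the size of the batch.

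Italiano, Lattanzi, Mirrokni and Parotsidis~\cite{ILMP19} studied single updates in this model. Dhulipala, Durfee, Kulkarni, Peng, Sawlani and Sun~\cite{DDK20} introduced batches. For constants $\alpha,\delta>0$, their randomized algorithm handles $k$ updates in $O(1/(\alpha\delta))$ rounds with $\Otil(kn^{\alpha+\delta})$ communication, as long as $kn^{\alpha+\delta}\,\mathrm{polylog}(n)\le s$. Two later papers enlarged the batches and gave up the communication bound. Nowicki and Onak~\cite{NO21} maintain a minimum spanning forest under batches of size $\Theta(s)$, with $\Theta(m)$ communication per round on a graph with $m$ edges. Czumaj, Mishra and Mukherjee~\cite{CMM24} maintain connectivity under batches of size $s/\mathrm{polylog}(n)$, with $\Otil(n)$ total space and $\Otil(n)$ communication per round.

In the sequential setting, a minimum spanning forest can be maintained with worst-case update time $n^{o(1)}$ deterministically~\cite{CGL20}, and with polylogarithmic worst-case update time using randomization~\cite{MPY26}. These algorithms rely on expander decompositions and do not come with constant-round implementations.

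This leaves two questions. Can full batches and low communication be obtained together, and without randomness? And is a polynomial overhead in communication necessary?

\subsection{Our Results}

\subsubsection*{Graph Connectivity}

Our first result answers the first question. It also reduces the number of rounds and extends the problem from connectivity to minimum spanning forests.

\begin{restatable}{theorem}{Main}\label{thm:main}
Fix constants $0<\epsilon<1$ and $0<\alpha\le\min\{\epsilon,1-\epsilon\}$. In the \MPC{} model with $O(n^\epsilon)$ words per machine and $O(m+n)$ words in total, a deterministic algorithm maintains the minimum spanning forest of a graph with $n$ vertices and at most $m$ edges, and supports the following for every $k\le n^\epsilon$.
\begin{enumerate}
\item A batch of $k$ edge insertions and deletions takes $O(1/\alpha)$ rounds and $O(kn^\alpha)$ communication. The changes to the forest are reported.
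\item A batch of $k$ connectivity queries takes $O(1/\alpha)$ rounds and $O(k/\alpha)$ communication.
\end{enumerate}
All bounds hold in the worst case, and $k$ may vary from batch to batch.
\end{restatable}

Table~\ref{tab:compare} compares this with earlier work. The theorem covers the whole parameter range of~\cite{DDK20}.\footnote{If $kn^\alpha\le n^\epsilon$, apply it with $\alpha/2$ in place of $\alpha$ and $\max\{\epsilon-\alpha,\alpha/2\}$ in place of $\epsilon$.} There is little room to enlarge the batches: constant rounds for batches of size $s^{1+\Omega(1)}$ would refute the conjecture mentioned above~\cite[Section~2]{NO21}. The space bound of~\cite{CMM24} remains better than ours on dense graphs.

\begin{table}[h]
\centering\small
\begin{tabular}{lccccl}
\hline
 & Batch size & Rounds & Communication & Total space & Maintains\\
\hline
\cite{DDK20} & $s/\Otil(n^\alpha)$ & $O(1/\alpha^2)$ & $\Otil(kn^\alpha)$ & $\Otil(m)$ & connectivity (randomized)\\
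\cite{NO21} & $s$ & $O(1/\epsilon)$ & $O(m)$ & $\Otil(m+n)$ & MSF\\
\cite{CMM24} & $s/\mathrm{polylog}(n)$ & $O(1/\epsilon)$ & $\Otil(n)$ & $\Otil(n)$ & connectivity (randomized)\\
Theorem~\ref{thm:main} & $s$ & $O(1/\alpha)$ & $O(kn^\alpha)$ & $O(m+n)$ & MSF (deterministic)\\
\hline
\end{tabular}
\caption{The cost of $k$ updates with memory $s=n^\epsilon$. MSF stands for minimum spanning forest.}
\label{tab:compare}
\end{table}

The same update bounds hold for the adaptive connectivity problem of~\cite{DDK20}, in which each update is conditional on the answer to a query (Corollary~\ref{cor:adaptive}).

\subsubsection*{A Lower Bound in the Batch-Dynamic \MPC{} Model}

Our second result shows that the trade-off between the two communication bounds in Theorem~\ref{thm:main} is optimal.

\begin{restatable}{theorem}{Lower}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Consider a randomized batch-dynamic \MPC{} algorithm for connectivity with $s$ words per machine, and let $1\le k\le s$ and $U,t\ge1$. Suppose that for every sequence of update batches of size $k$ that starts from the empty graph and keeps it a forest,
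\begin{enumerate}
\item the expected total communication is at most $U$ words per edge update, and
\item any single query asked after the sequence is, with probability at least $2/3$, answered correctly using at most $t$ words of communication.
\end{enumerate}
Then, for all large $n$,
\[
t\,\log(U\log n)\ \ge\ c\,\log(n/s).
\]
\end{restatable}

For $s=O(n^\epsilon)$ and $U=O(n^\alpha)$ this gives $t=\Omega((1-\epsilon)/\alpha)$, while Theorem~\ref{thm:main} achieves $t=O(1/\alpha)$. In both our algorithm and that of~\cite{DDK20}, a single query sends $O(1)$ words per round. Among all algorithms with this property, $\Theta(1/\alpha)$ is therefore the optimal number of rounds. For polylogarithmic $U$, the theorem gives $t=\Omega(\log n/\log\log n)$.

The bound resembles the cell-probe trade-offs for connectivity~\cite{FS89,ABR99,PD06}, but it does not follow from them. Those trade-offs have the logarithm of the cell size in the denominator. Treating a machine as a cell, they give at best $t=\Omega(1/\epsilon)$, however small $U$ is.

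One question remains open. Theorem~\ref{thm:lower} bounds the words that a query sends, and a query may send many words in one round. It does not exclude a constant-round algorithm in which updates and queries both use polylogarithmically many words.

\subsection{Batch-Dynamic \MPC{} Model}\label{sec:model}

We use the model of~\cite{DDK20}. There are polynomially many machines, and a word has $O(\log n)$ bits. In a round, each machine computes on its own data and then sends and receives messages whose total size is bounded by its memory. Each batch arrives at one fixed machine, the \emph{coordinator}, which must also produce the output. The \emph{communication} of a batch is the total number of words sent during its rounds. Nothing is sent between batches.

The graph is simple and initially empty, the bound $m$ is known, and a weight fits in a word. We break ties between weights by edge names, so the minimum spanning forest is unique. The number of operations is polynomial in $n$, so that a time stamp fits in $O(1)$ words. The initial state of our algorithm depends only on $n$ and $m$, and is set up once before the first batch.

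Throughout, $n$ is large enough and logarithms have base $2$. In the algorithm, the hidden constants in round bounds and in the communication of queries are absolute. The other constants may depend on $\alpha$ and $\epsilon$, and those in the memory bounds grow exponentially with $1/\alpha$.

\subsection{Our Techniques}

\subsubsection*{Connectivity}

The algorithm of~\cite{DDK20} finds replacement edges by repeatedly sampling from graph sketches~\cite{AGM12,KKM13}. Each repetition must look up the sampled endpoints in a dynamic tree, which is why its round bound is a product. We replace the repeated sampling by one deterministic lookup, which returns a small set containing all the replacement edges.

\paragraph{Low-Congestion Certificates.}
Write an Euler tour of the spanning tree as a list, and draw each edge as a chord on this list. Deleting tree edges cuts the list into pieces. We give every chord a \emph{certificate}: a cycle made of the chord itself, lighter chords, and intervals of the list. If no interval of the certificate is cut, the chord is not needed to reconnect the pieces. We construct certificates in which every point of the list and every chord is used only $n^{O(\alpha)}$ times. Then $k$ cuts leave only $kn^{O(\alpha)}$ candidates.

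Our certificates form a sparse cycle basis. Such bases were constructed by Freedman and Hastings~\cite{FH21}, and were recently used for fault-tolerant connectivity labels by Long, Pettie and Saranurak~\cite{LPS26}. The idea of joining two edges into a virtual edge and recursing comes from short cycle decompositions~\cite{CGP18,PY19}, and the digit-by-digit elimination resembles that of Blum, Kalai and Wasserman~\cite{BKW03}. Re-examining exactly the edges whose witness paths break is an idea from the dynamic spanner of~\cite{CKL22}. Our construction adds three properties that we need: it respects the weights, it takes constant space per chord, and it runs in a constant number of sorting steps.

\paragraph{From Static Certificates to Dynamic Chords.}
An update breaks few certificates. We write the affected chords to a log, and keep $O(1/\alpha)$ static indexes for geometrically growing suffixes of the log. These are rebuilt in the background, following~\cite{BS80,Ove83}. The arrangement is modelled on the reduction from fully dynamic to decremental minimum spanning forests in~\cite{HLT01}. Giving a chord a new certificate breaks no other certificate. Hence the overhead does not compound across the indexes, and all of them can be searched at the same time.

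The same structure handles insertions. If each tree edge is drawn as a chord between its two occurrences in the tour, and the weights are negated, the candidates are the tree edges that the new edges may evict.

\subsubsection*{The Lower Bound}

We use random layered forests, as in the union-find bound of Fredman and Saks~\cite{FS89}. We also use the cell sampling method~\cite{PTW10,Lar12}, applied to machines. If machines are sampled with probability $p$, a query that contacts $t$ machines stays inside the sample with probability only about $p^t$. We avoid this loss by treating one contact per layer. Each vertex of layer $j$ keeps one descendant whose first $j$ contacts lie in the sample. The sample knows little about the next layer, so siblings usually make their next contacts with different machines, and one of these is sampled too. After $t$ layers, a small sample determines a large random string, which is impossible.

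\subsection{Organization}

Section~\ref{sec:overview} states the components of the algorithm. Section~\ref{sec:lists} implements lists, Section~\ref{sec:cert} constructs the certificates, and Section~\ref{sec:chords} makes them dynamic. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which is independent of Sections~\ref{sec:overview}--\ref{sec:alg}, proves Theorem~\ref{thm:lower}.

\section{Connectivity and Minimum Spanning Forest}\label{sec:overview}

This section and the next four prove the following theorem.

\Main*

Set
\[
s=\lceil n^\epsilon\rceil,\qquad b=\lceil n^{\alpha/5}\rceil,\qquad h=\lceil 3\log_b n\rceil=O(1/\alpha).
\]
By the assumption on $\alpha$,
\begin{equation}\label{eq:params}
b^h\ge n^3,\qquad b^4=o(n^\alpha),\qquad b^4=o(s),\qquad sb^4=o(n).
\end{equation}

\paragraph{Basic Steps.}
We view the memory of all machines as one array, of which each machine holds $O(s)$ consecutive words. A \emph{step} on an array of $K$ records, each of $O(1)$ words, is one of the following:
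\begin{itemize}
\item sorting the records;
\item computing prefix sums under an associative operation, or evaluating bottom-up all nodes of a balanced binary tree over the records, with $O(1)$ words per node;
\item letting every record read a memory word, or write a word that no other record writes.
\end{itemize}
A constant number of steps also suffices to remove duplicates, or to replace records by several copies when $K$ bounds the size of the result. The next lemma is standard; see~\cite{GSZ11}.

\begin{lemma}\label{lem:step}
A step on $K$ records spread over $\lceil K/s\rceil$ machines can be done deterministically in $O(1+\log_sK)$ rounds. Each of these machines sends and receives $O(\min\{K,s\})$ words per round, and the other machines only serve read and write requests.
\end{lemma}

\begin{proof}
For sorting this is the theorem of Goodrich~\cite{Goo99}. A tree is evaluated $\Theta(\log s)$ levels per round, and a downward pass gives prefix sums. To read, sort the requests by address, send one request for each distinct address, and spread the answers by a prefix sum. A machine holds $O(s)$ words, so it receives $O(s)$ read or write requests.
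\end{proof}

In particular, a step on $K\le s^4$ records costs $O(1)$ rounds and $O(K)$ communication. We also use one static graph algorithm.

\begin{theorem}[Nowicki~\cite{Now21}]\label{thm:nowicki}
The minimum spanning tree of a connected graph with $\nu$ vertices and $\mu$ edges can be computed deterministically in $O(1)$ rounds of \MPC{}, with $O(\nu)$ memory per machine and $O(\mu)$ total memory and communication.
\end{theorem}

\paragraph{Batch-Dynamic Lists.}
A \emph{list} is a linear order on a fixed set of \emph{slots}. Each slot carries a key and may be marked. A \emph{rearrangement} cuts the list into pieces and concatenates them in a new order. It is specified by the first and last slot of each piece. It may also change the key and mark of any slot that forms a piece by itself.

\begin{restatable}{lemma}{Lists}\label{lem:list}
A list of $N$ slots, where $n\le N\le n^3$, can be stored in $O(N)$ words so as to support the following operations deterministically.
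\begin{itemize}
\item \textsc{Locate}: find the position of a slot and the number of marked slots before it. This takes $O(h)$ successive reads of $O(1)$ words.
\item \textsc{Search}: if the keys are in sorted order, find the last slot whose key is at most a given value. This takes $O(h)$ successive groups of $O(b)$ reads.
\item \textsc{Rearrange}: apply a rearrangement with $q=O(s)$ pieces. This takes $O(h)$ rounds and $O(qb)$ communication.
\end{itemize}
\end{restatable}

\paragraph{Chord Systems.}
Our main data structure solves the following problem.

\begin{definition}[Chord system]
A \emph{chord system} consists of a list of $\Theta(n)$ slots and an array of $M$ \emph{cells}, where $n\le M=O(n^2)$. A cell is empty or holds a \emph{chord}, which is a pair of slots with a weight. The chords present at any time have distinct weights.

For a set $X$ of slots, cut the list after each slot of $X$. The \emph{quotient} $Q(X)$ is the multigraph whose vertices are the resulting pieces and whose edges are the chords.
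\end{definition}

\begin{restatable}{theorem}{Chords}\label{thm:chords}
A chord system can be maintained deterministically in $O(M)$ words under the following operations, for any $k=O(s)$.
\begin{itemize}
\item \textsc{Modify} of size $k$: apply a rearrangement and overwrite some cells, where the number of pieces plus the number of overwritten cells is $k$.
\item $\textsc{Span}(X)$ with $|X|=k$: return the minimum spanning forest of $Q(X)$.
\end{itemize}
Each operation takes $O(h)$ rounds and $O(kb^4)$ communication in the worst case.
\end{restatable}

A batch of graph updates will reduce to $O(1)$ operations on two chord systems and two lists.

\section{Batch-Dynamic Lists in \MPC{}}\label{sec:lists}

We store a list in a B-tree. It plays the role of the skip lists in~\cite{TDB19,DDK20}. It is deterministic, and the coordinator handles only a constant number of words per piece, which permits $\Theta(s)$ pieces.

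\Lists*

\begin{proof}
Level $0$ of the tree consists of the slots. The nodes of level $j+1$ are \emph{blocks} that partition level $j$ into runs of between $b$ and $2b-1$ consecutive nodes. The last level is $\ell=\lfloor\log_{2b}N\rfloor\le h$, and all its nodes are children of one root. Every level $j<\ell$ has at least $N/(2b)^j\ge2b$ nodes. Level $\ell$ has at most $N/b^\ell<2^{\ell+1}b=O(b)$ nodes.

A node stores its parent, its index among its siblings, its neighbors on its level, its array of children, and its first key. It also stores the numbers of slots and of marked slots below it, and the sums of these numbers over its left siblings. This takes $O(N)$ words. Unused blocks are kept on a stack. \textsc{Locate} adds up the stored sums on the way to the root, and \textsc{Search} descends from the root.

We perform \textsc{Rearrange} one level at a time. A \emph{$q$-edit} of a level describes the new level as a concatenation of at most $q$ parts, and names the old nodes that are dropped, of which there are at most $q$. A part is either one new node or a run of consecutive old nodes, given by its two ends. The input is a $q$-edit of level $0$. We show how to turn a $q$-edit of level $j<\ell$ into a $9q$-edit of level $j+1$.

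Call an old block \emph{inner} for a run if all its children lie in the run and none is an end of the run. For each run, keep all its inner blocks except the first and the last. Drop all other blocks. A dropped block contains an end of a run, or is a first or last inner block, or has only dropped children. Thus at most $5q$ blocks are dropped.

Call a node of the new level $j$ \emph{loose} if it is not a child of a kept block. Each part has fewer than $8b$ loose nodes. Consider a maximal stretch of loose nodes in the new order. It is either the whole level, or it is adjacent to a kept block and so includes all children of a first or last inner block. In both cases it has at least $b$ nodes, and we can divide it into new blocks of between $b$ and $2b-1$ nodes. There are at most $8q$ new blocks. Together with the at most $q$ runs of kept blocks, they give a $9q$-edit of level $j+1$.

To carry this out, the coordinator reads the parent of each end of a run and $O(1)$ neighboring blocks, without their arrays of children. It then knows the loose nodes as $O(q)$ ranges in such arrays, and it chooses the new block boundaries locally. A constant number of steps on $O(qb)$ records fills in the new blocks and updates the fields of the loose nodes and the neighbor pointers. Nothing below a kept block changes, so its counts and first key stay valid.

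At level $\ell$ we rewrite the root, and then return the dropped blocks to the stack. Every level receives a $9^hq$-edit, and $9^h$ is a constant. Each level therefore takes $O(1)$ rounds and $O(qb)$ communication.
\end{proof}

\section{Low-Congestion Certificates}\label{sec:cert}

In this section the list is fixed, and we identify slots with their positions, which are integers in $[0,b^h)$. \emph{Gap} $p$ lies between positions $p$ and $p+1$. The interval with ends $p\le q$ \emph{covers} the gaps $p,\dots,q-1$. We write it as $[p,q]$ or $[q,p]$.

For a chord or interval $z$ with ends $p$ and $q$, let $\partial z=\one_p+\one_q$, a vector over $\mathbb F_2$. For a multiset $C$, let $\partial C=\sum_{z\in C}\partial z$.

\begin{definition}[Certificate]
A \emph{certificate} for a chord $f$ is a multiset $C_f$ of intervals and of chords lighter than $f$, such that $\partial f=\partial C_f$.
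\end{definition}

\begin{lemma}\label{lem:cert}
Given $N\le n^3$ chords with distinct weights, $O(h)$ steps on $O(N)$ records compute a certificate of size at most $2^{h+1}$ for each chord. Over all these certificates, and counting multiplicities, each gap is covered at most $b^2$ times and each chord occurs at most $b^2$ times.
\end{lemma}

We first show how to match chords to lighter chords with little overlap. Let $\lambda=\lceil\log N\rceil$.

\begin{lemma}\label{lem:partner}
Suppose that at most $N$ chords are partitioned into classes, and that each chord $f$ is given a position $x_f$. In $O(1)$ steps we can assign to each chord, except the lightest of its class, a lighter \emph{partner} from the same class, so that the following hold.
\begin{enumerate}
\item Each chord is the partner of at most $\lambda$ chords.
\item For each class, a gap is covered by at most $\lambda$ of the intervals $[x_f,x_g]$, where $f$ is in the class and $g$ is its partner.
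\end{enumerate}
\end{lemma}

\begin{proof}
Sort the chords by class and then by $x_f$, and place a binary tree of height at most $\lambda$ over the array. At an internal node, at most one class meets both subtrees. If there is one, \emph{match} its lightest chord in the left subtree with its lightest chord in the right subtree. The lighter of the two becomes the partner of the heavier. This is a bottom-up computation, in which a node passes on the lightest chords of its first and last classes.

A chord that is not the lightest of its class is the heavier side of exactly one match. This happens at its lowest ancestor that contains a lighter chord of the class. A chord is in at most one match per level of the tree, which gives the first claim. The matches of one class on one level lie in disjoint subarrays, and the class is sorted by $x_f$. Their intervals therefore cover disjoint sets of gaps, which gives the second claim.
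\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Write positions with $h$ digits in base $b$. A \emph{$j$-segment} is the set of positions that have a given prefix of $j$ digits. The construction has $h$ stages, during which each chord $f$ is \emph{open} or \emph{closed} and has a multiset $C_f$ of intervals and lighter chords. If $f$ is closed, then $C_f$ is a certificate. If $f$ is open after $j$ stages, it has two positions $x_f,y_f$ in one $j$-segment such that
\begin{equation}\label{eq:open}
\partial f+\partial C_f=\one_{x_f}+\one_{y_f}.
\end{equation}
Initially every chord is open, $C_f$ is empty, and $x_f,y_f$ are the ends of $f$.

In stage $j+1$, partition the open chords into classes according to the $(j+1)$-segment that contains $y_f$, and apply Lemma~\ref{lem:partner}. Then update all open chords simultaneously, using the old values on the right-hand sides.
\begin{itemize}
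\item If $f$ is the lightest of its class, add $[x_f,y_f]$ to $C_f$ and close $f$.
\item If $f$ has partner $g$, set
\[
C_f\leftarrow C_f\uplus\{g\}\uplus C_g\uplus\{[x_f,x_g]\},\qquad (x_f,y_f)\leftarrow(y_g,y_f).
\]
\end{itemize}
In the first case, \eqref{eq:open} shows that $C_f$ is now a certificate. In the second, adding the equations~\eqref{eq:open} for $f$ and $g$ shows that \eqref{eq:open} still holds. The two new positions lie in one $(j+1)$-segment, and all chords added to $C_f$ are lighter than $f$. After $h$ stages $x_f=y_f$, so every $C_f$ is a certificate.

The size of $\{f\}\uplus C_f$ starts at $1$, and a stage takes the maximum size from $z$ to at most $2z+1$. It therefore stays below $2^{h+1}$, and each stage takes $O(1)$ steps on $O(N)$ records.

Let $c_j$ be the largest number of times that a gap is covered, or a chord occurs, in all the multisets $\{f\}\uplus C_f$ after $j$ stages. Then $c_0=1$. In stage $j+1$, each multiset is copied at most $\lambda$ times. The new intervals of a class lie in the $j$-segment that contains its $(j+1)$-segment. Hence only $b$ classes can cover a given gap with new intervals, and each does so at most $\lambda+1$ times. It follows that $c_{j+1}\le(1+\lambda)(c_j+b)$, and so
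\[
c_h\le(1+hb)(1+\lambda)^h\le b^2,
\]
because $h$ is a constant and $\lambda=O(\log n)$.
\end{proof}

\section{From Static Certificates to Dynamic Chords}\label{sec:chords}

We now prove the main data structure theorem.

\Chords*

An \emph{item} is a slot or a cell. A \textsc{Modify} of size $k$ \emph{touches} $k$ items: the last slot of each piece, and the overwritten cells. A slot that is not touched keeps its successor. We keep a clock that starts at $0$. A \textsc{Modify} of size $k$ moves it from $\tau$ to $\tau+k$ and owns the \emph{ticks} $\tau+1,\dots,\tau+k$.

\subsection{Snapshots and Indexes}

A \emph{snapshot} is the state of the list structure and of the cells between two operations. It is named by the clock value. Only $O(h)$ snapshots will be in use at any time, so we can keep them by copying on write. Each word has $O(h)$ spare (time, value) pairs, and each write request carries the times of the snapshots in use. Before the word changes, its old value is saved for each of these snapshots that has no saved value yet. A read from a snapshot returns the saved value if there is one, and the current value otherwise. Taking a snapshot thus needs no communication, and space and communication grow by a constant factor.

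An \emph{index} for a snapshot and a set of cells stores the certificates of Lemma~\ref{lem:cert} for the chords in these cells, with respect to the snapshot. A certificate \emph{uses} a cell if it contains the chord of that cell. It uses a slot if one of its intervals covers the gap after that slot. A \emph{lookup} of an item returns the cells whose certificates use the item. There are at most $b^2$ of them.

\begin{lemma}\label{lem:index}
An index for $N\le M$ cells takes $O(N)$ words and can be built in $O(h)$ steps on $O(N)$ records. Any $k$ lookups take $O(h)$ steps on $O(kb^3)$ records.
\end{lemma}

\begin{proof}
Read the chords from the snapshot, \textsc{Locate} their ends in it, and apply Lemma~\ref{lem:cert}. Represent an interval in a certificate by the range of gaps that it covers, omitting it if the range is empty. Represent an occurrence of the chord in cell $c$ by the one-point range $\{b^h+c\}$. Label each range with the cell that owns the certificate. There are $O(N)$ ranges, and every integer lies in at most $b^2$ of them. Sort the ranges by left end and build a $b$-ary tree over them. Each node stores the least left end and the greatest right end below it.

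To look up an item, convert it to an integer $p$, using \textsc{Locate} in the snapshot if it is a slot. Then descend into every node whose two stored values enclose $p$. At each depth, all such nodes except the last contain only ranges with left end at most $p$, so each of them contains a range that includes $p$. The search therefore enters at most $b^2+1$ nodes per depth, and it reads $b$ children of each.
\end{proof}

\subsection{Levels of Indexes}

We keep two logs. The \emph{touch log} has one entry per tick and records the touched items. The \emph{release log} has $b^3$ entries per tick, each blank or the name of a cell. A cell is \emph{released} when it is written there, which signals that it needs a new certificate.

Let $L\le h$ be the least integer with $10b^{L+4}\ge M$, and let $T_i=b^i$ for $0\le i\le L$. A \emph{level-$i$ index} for the snapshot at time $a$ is an index for the following cells:
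\begin{itemize}
\item if $i<L$, the cells released at ticks in $(a-10T_{i+1},a]$;
\item if $i=L$, all cells.
\end{itemize}
Put $N_i=10b^{i+4}$ for $i<L$ and $N_L=M$. A level-$i$ index has at most $N_i$ cells, and
\begin{equation}\label{eq:sizes}
N_i\le M,\qquad N_i\le 10b^4T_i.
\end{equation}

Each level has an \emph{active} index, and a \emph{job} that prepares its successor. At time $0$, all active indexes are built and all jobs start. A level-$i$ job that starts at time $a$ works on the snapshot at time $a$, in two stages.
\begin{description}
\item[Building.] Each \textsc{Modify} of size $k<T_i$ performs a $k/T_i$ fraction of the construction of the index. The stage ends once the clock reaches $a+T_i$.
\item[Catching up.] Each later \textsc{Modify} of size $k<T_i$ looks up the next $2k$ entries of the touch log in the new index, starting from tick $a+1$. If at most $2k$ entries remain, counting those of this \textsc{Modify}, it looks up all of them and the job \emph{finishes}.
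\end{description}

\begin{algbox}
\textsc{Modify} of size $k$, at time $\tau$
\begin{enumerate}
\item Apply the changes to the list and the cells. Write the touched items to the touch log.
\item For every level $i$ with $T_i>k$, look up the touched items in the active index, and advance the job.
\item Release the overwritten cells and all cells returned by lookups in Step 2, including the lookups of jobs. Use the ticks $\tau+1,\dots,\tau+k$.
\item Take the snapshot at time $\tau+k$. For every level $i$:
\begin{enumerate}
\item if $T_i\le k$, discard the active index and the job, build a new active index for this snapshot at once, and start a new job;
\item if the job finished in Step 2, make its index the active one and start a new job.
\end{enumerate}
\end{enumerate}
\end{algbox}

Step 3 releases at most $k+3k(L+1)b^2\le kb^3$ cells, so they fit in the log. Releasing a cell does not touch it.

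\begin{lemma}\label{lem:cover}
Between operations, every nonempty cell $c$ has a certificate in some active index such that neither $c$ nor any item used by the certificate has been touched since the snapshot of that index.
\end{lemma}

\begin{proof}
We first bound the age of an index. While a level-$i$ job runs, every \textsc{Modify} has size less than $T_i$. Building therefore ends less than $2T_i$ ticks after the start. The backlog in the touch log is then less than $2T_i$, and a \textsc{Modify} of size $k$ reduces it by $k$. Catching up thus takes less than $3T_i$ further ticks, and a job lives for less than $5T_i$ ticks. The active index became active when the current job started. So if $\tau$ is the current time and $a_i$ is the snapshot time of the active level-$i$ index, then
\[
\tau-10T_i<a_i\le\tau .
\]
Also $a_0=\tau$, since every \textsc{Modify} rebuilds level $0$.

Let $\sigma$ be the last tick at which $c$ was released, or $0$ if there is none. Let $i$ be the largest level with $a_i\ge\sigma$. If $i<L$, then
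\[
a_i\ge\sigma>a_{i+1}>\tau-10T_{i+1}\ge a_i-10T_{i+1}.
\]
So, whether or not $i=L$, the cell $c$ belongs to the active level-$i$ index.

This index has looked up every item touched after time $a_i$, either while catching up or while active. If such an item were used by the certificate of $c$, then $c$ would have been released at a tick after $a_i$. The same would happen if $c$ had been overwritten after $a_i$. Both contradict $\sigma\le a_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chords}}

\paragraph{The Span Operation.}
Look up every slot of $X$ in every active index. Call the chords now stored in the returned cells \emph{candidates}. There are $O(kb^2)$ of them.

We claim that every edge of the minimum spanning forest of $Q(X)$ is a candidate. Suppose that $f$ is not a candidate, and take its certificate $C_f$ from Lemma~\ref{lem:cover}. The chords of $C_f$ are all still present. The slots of each interval of $C_f$ are still consecutive, and none but the last can be in $X$, since $f$ is not a candidate. So both ends of the interval lie in one piece. Map each snapshot position to the piece that now contains its slot, and apply this map to $\partial f=\partial C_f$. The intervals vanish, and in $Q(X)$ the boundary of $f$ is the boundary of a set of lighter edges. Hence $f$ is a loop or its ends are joined by a path of lighter edges. This proves the claim.

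It remains to compute the minimum spanning forest of the candidates. We \textsc{Locate} their ends and the slots of $X$ in the current list, and sort by position to find the pieces. If there are at most $s$ candidates, the coordinator collects them. Otherwise we pad the vertex set to size $\Theta(s)$, connect it by a path of very heavy edges, remove loops and all but the lightest of any parallel edges, and apply Theorem~\ref{thm:nowicki}. The added edges are discarded from the result. In total this takes $O(h)$ rounds and $O(kb^3)$ communication.

\paragraph{The Cost of Modify.}
All levels run side by side. This multiplies the load of a machine by the constant $L+1$ and adds no rounds. By Lemmas~\ref{lem:list} and~\ref{lem:index}, the rearrangement, the lookups and the logging take $O(h)$ rounds and $O(kb^3)$ communication. A level that is rebuilt at once has $N_i\le10b^4k=O(s^2)$ by~\eqref{eq:params} and~\eqref{eq:sizes}. It costs $O(h)$ rounds and $O(kb^4)$ communication.

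We must still explain how to perform a $k/T_i$ fraction of a construction. By Lemmas~\ref{lem:step} and~\ref{lem:index}, the construction is an \MPC{} computation with $D=O(h(1+\log_sN_i))$ rounds on $P=\lceil N_i/s\rceil$ machines. Each machine sends at most $\mu=\Theta(\min\{N_i,s\})$ words per round, where we count the reply to a read together with its request. We add an empty first and last round, in which the machines clear their memory and finish their local work.

Number the $DP\mu$ possible transmissions by round, then by machine, and then by order within the machine. A \textsc{Modify} executes the next
\[
w=\lceil DP\mu\,k/T_i\rceil=O(kb^4)
\]
of them, the bound coming from~\eqref{eq:sizes}. For each round of the construction that is involved, the coordinator tells the relevant machines which words to send. There are $O(b^4)$ such machines: either $P=1$, or $\mu=\Theta(s)$ and there are at most $w/\mu+2$. Machines buffer what they receive. They do the local computation for a round when first asked to send in it, by which time the previous round is complete. The construction reads only the snapshot and old log entries, so the delay does not change its result. No load exceeds that of the original computation.

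These $w$ transmissions span at most $Dk/T_i+3$ rounds of the construction. If $N_i\le s^3$, this is $O(h)$, because $D=O(h)$ and $k<T_i$. If $N_i>s^3$, then $T_i\ge s^2$ by~\eqref{eq:params} and~\eqref{eq:sizes}, and $Dk/T_i<1$. In both cases the job advances in $O(h)$ rounds with $O(kb^4)$ communication.

\paragraph{Space.}
There are $2(L+1)$ indexes and jobs, each of $O(M)$ words and each with one snapshot. Only the last $O(T_L+s)$ ticks of the logs are ever read, so we store the logs cyclically. They take $O((T_L+s)b^3)=O(M)$ words, by the choice of $L$ and~\eqref{eq:params}. The work space of an operation is $O(sb^4)=O(n)$. This completes the proof of Theorem~\ref{thm:chords}.\qed

\section{Connectivity Algorithms and Correctness}\label{sec:alg}

Form $G^+$ from $G$ by adding a vertex $\rho$ and a \emph{virtual} edge from $\rho$ to every other vertex. The virtual edges have distinct weights, larger than all real weights. We maintain the minimum spanning tree $T$ of $G^+$. Its real edges form the minimum spanning forest of $G$, and it has one virtual edge for each component of $G$.

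We represent $T$ by an Euler tour, as in~\cite{HK99}. A \emph{tour} of a tree is a cyclic sequence with one slot for each vertex and two slots for each edge. It describes a closed walk: an edge slot is a traversal of that edge, and a vertex slot appears at some moment when the walk is at that vertex. The part of the tour between two vertex slots is a walk between the two vertices. Hence:
\begin{quote}
$(*)$ A tree edge is on the path between $u$ and $v$ if and only if exactly one of its two slots lies between the slots of $u$ and $v$.
\end{quote}
In particular, suppose that the coordinator knows the positions of the slots of a set $R\subseteq T$ and of some vertices. Then it can tell which of these vertices are in the same component of $T-R$.

We maintain four structures.
\begin{enumerate}
\item A tour of $T$, stored as a list of $3n+1$ slots that starts with the slot of $\rho$. The slots of virtual edges are marked.
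\item A dictionary of the edges of $G^+$. This is a list of $m+n$ slots sorted by edge name. The unused slots have key $\infty$ and are also kept on a stack. With each edge we record its weight and, if it is in $T$, its tour slots. By Lemma~\ref{lem:list}, $O(k)$ searches, insertions and removals take $O(h)$ rounds and $O(kb)$ communication.
\item A chord system $\cE$ on a copy of the tour, with one cell per dictionary slot. Each edge $uv$ of $G^+$ is a chord between the slots of $u$ and $v$, with its own weight.
\item A chord system $\cT$ on a copy of the tour, with one cell per pair of edge slots. Each edge of $T$ is a chord between its two slots, with its weight negated.
\end{enumerate}
Both update algorithms end with the following operation.

\begin{lemma}\label{lem:exchange}
Suppose that the coordinator holds $R\subseteq T$ and a set $J$ of edges of $G^+$ such that $(T-R)\cup J$ is a spanning tree, with $|R|=|J|=O(k)$ and $k\le s$. The operation $\textsc{Exchange}(R,J)$, which replaces $T$ by this tree in all structures, takes $O(h)$ rounds and $O(kb^4)$ communication.
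\end{lemma}

\begin{proof}
Cut the tour before and after each slot of an edge of $R$ and each slot of an endpoint of $J$. The coordinator locates these slots, and then works locally on the $O(k)$ pieces. Removing an edge with slots $e',e''$ splits the cyclic tour $e'Ae''B$ into the tours $A$ and $B$. Adding an edge $uv$ joins the tours $uA$ and $vB$ into $u\,e'\,v\,B\,e''A$, where $e',e''$ is a pair of slots freed earlier. After all removals and then all additions, rotate the tour so that $\rho$ is first. All of this respects the pieces, so it is one rearrangement with $O(k)$ pieces. Apply it to the three copies of the tour, and update the $O(k)$ affected marks, dictionary records and cells of $\cT$.
\end{proof}

\subsection{Algorithm for Batch Edge Queries}

\begin{algbox}
$\textsc{Query}((u_1,v_1),\dots,(u_k,v_k))$
\begin{enumerate}
\item \textsc{Locate} every queried vertex. Its \emph{label} is the number of marked slots before it.
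\item Report that $u_i$ and $v_i$ are connected if and only if their labels are equal.
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:query}
\textsc{Query} is correct and takes $O(h)$ rounds, each with $O(k)$ communication.
\end{lemma}

\begin{proof}
After the slot of $\rho$, the list consists of one block per component of $G$. A block is a marked slot, then a tour of that component's tree, then another marked slot. So two vertices are connected exactly when no marked slot lies between them. The coordinator issues the $O(k)$ reads of each round itself.
\end{proof}

\subsection{Algorithm for Batch Edge Insertions}

Like~\cite{NO21,GL20}, we first isolate $O(k)$ tree edges that include all those that can be evicted.

\begin{algbox}
$\textsc{Insert}(I)$, where $|I|\le k$
\begin{enumerate}
\item Let $X$ be the slots of the endpoints of $I$, and let $Y=\cT.\textsc{Span}(X)$.
\item On the coordinator, contract the components of $T-Y$ and compute the minimum spanning tree $J$ of the edges $Y\cup I$.
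\item Add $I$ to the dictionary and to $\cE$. Run $\textsc{Exchange}(Y,J)$.
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:insert}
\textsc{Insert} is correct and takes $O(h)$ rounds and $O(kb^4)$ communication.
\end{lemma}

\begin{proof}
The new tree $T'$ is the minimum spanning tree of $T\cup I$. If $e\in T\setminus T'$, then $e$ is the heaviest edge of a cycle in $T\cup I$. The maximal path of tree edges through $e$ on this cycle joins two endpoints $u,v$ of $I$. Say that $u$ comes first in the list. The slots after $u$, up to and including $v$, form a union of pieces of $Q(X)$. By $(*)$, the chords of $\cT$ that leave this union are exactly the edges of the path. The weights in $\cT$ are negated, so $e$ is the lightest chord across a cut of $Q(X)$, and $e\in Y$.

Therefore $T-Y\subseteq T'$, and Step 2 finds the rest of $T'$. Since $|Y|\le|X|\le2k$, Step 2 needs only $O(k)$ positions, by $(*)$. The costs follow from Theorem~\ref{thm:chords} and Lemma~\ref{lem:exchange}.
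\end{proof}

\subsection{Algorithm for Batch Edge Deletions}

\begin{algbox}
$\textsc{Delete}(D)$, where $|D|\le k$
\begin{enumerate}
\item Find $R=D\cap T$ and the set $X$ of tour slots of its edges. Remove $D$ from the dictionary and from $\cE$. If $R$ is empty, stop.
\item Let $Y=\cE.\textsc{Span}(X)$.
\item On the coordinator, contract the components of $T-R$ and compute the minimum spanning tree $J$ of the edges $Y$.
\item Run $\textsc{Exchange}(R,J)$.
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:delete}
\textsc{Delete} is correct and takes $O(h)$ rounds and $O(kb^4)$ communication.
\end{lemma}

\begin{proof}
The graph $G^+-D$ is connected, and its minimum spanning tree contains $T-R$. The rest of this tree is the minimum spanning tree of the graph $H$ obtained by contracting the components of $T-R$. By $(*)$, all vertices in one piece of $Q(X)$ lie in one such component. An edge outside $Y$ is a loop in $Q(X)$ or has its ends joined there by lighter edges. The same is then true in $H$. So $Y$ contains the minimum spanning tree of $H$, and Step 3 finds it. Since $|Y|\le2k$, the costs follow as for \textsc{Insert}.
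\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce a mixed batch to its net effect, and run \textsc{Delete} and then \textsc{Insert}. The coordinator knows the arguments of both calls to \textsc{Exchange}, so it can report the changes to the forest. The bounds follow from Lemmas~\ref{lem:query}, \ref{lem:insert} and~\ref{lem:delete}, since $h=O(1/\alpha)$ and $b^4=o(n^\alpha)$. The four structures take $O(m+n)$ words.
\end{proof}

\subsection{Adaptive Connectivity}

An \emph{adaptive batch}~\cite{DDK20} is a sequence of (query, update) pairs, processed in order. A query asserts that two vertices are connected, or that they are not. The update is applied only if the assertion is true at that point. We use the speculative deletion idea of~\cite{DDK20}.

\begin{corollary}\label{cor:adaptive}
In the setting of Theorem~\ref{thm:main}, an adaptive batch of $k\le n^\epsilon$ pairs can be processed deterministically in $O(1/\alpha)$ rounds with $O(kn^\alpha)$ communication.
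\end{corollary}

\begin{proof}
Delete the set $D$ of present edges that are named in some update. Compute the labels of all vertices named in the batch. No remaining edge can change during the batch. The coordinator can therefore simulate the whole sequence on the graph whose vertices are these labels and whose initial edges are $D$. Finally, insert the edges that are present at the end of the simulation.
\end{proof}

\section{A Lower Bound for Batch-Dynamic Connectivity}\label{sec:lower}

\Lower*

We allow the algorithm unlimited local computation, shared random bits, and a global round counter. Each batch is allotted a fixed number of rounds, which may be any polynomial in $n$. Machines may send messages without being prompted, and may draw conclusions from silence. Every message counts as at least one word. A word of a message, together with its sender, receiver, round and place in the message, is described by $O(\log n)$ bits.

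We may assume that $t$ is an integer. If $t>\log n$, there is nothing to prove. Put
\[
\beta=\lceil(U\log n)^{12}\rceil.
\]
If $5s\beta^{t+5}>n$, taking logarithms gives the theorem. So we assume $t\le\log n$ and $5s\beta^{t+5}\le n$, and derive a contradiction.

\subsection{The Hard Distribution}

Take disjoint vertex sets $V_0,\dots,V_t$ and $V_{t+1}=\{r_0,r_1\}$. Here $|V_t|$ is a multiple of $k$ between $s\beta^5$ and $2s\beta^5$, and $|V_j|=\beta^{t-j}|V_t|$ for $j\le t$. This needs at most $n$ vertices.

The graph is given by maps $f_j\colon V_{j-1}\to V_j$, with an edge from each \emph{child} $y$ to its parent $f_j(y)$. It is always a forest. For $j\le t$, a \emph{fresh} $f_j$ is a uniformly random $\beta$-to-one map. A fresh $f_{t+1}$ is a uniformly random map. The update sequence is one call to $\textsc{Phase}(1)$, with all updates issued in batches of size $k$.

\begin{algbox}
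$\textsc{Phase}(j)$
\begin{enumerate}
\item Delete the edges of the current $f_j$, if there is one. Insert the edges of a fresh $f_j$.
\item If $j\le t$, call $\textsc{Phase}(j+1)$ a total of $\beta$ times. Otherwise, declare a \emph{checkpoint}.
\end{enumerate}
\end{algbox}

There are $\beta^{j-1}$ calls to $\textsc{Phase}(j)$, each making at most $2|V_{j-1}|$ updates of its own. So there are at most $2(t+1)|V_0|$ updates in all.

Choose a checkpoint uniformly at random. From now on, the maps $f_j$ and the \emph{states} of the machines are those at this checkpoint. For $0\le j\le t$, let $\Pi_j$ be the messages sent from the start of the enclosing $\textsc{Phase}(j+1)$ until the checkpoint. That call is uniform among $\beta^j$ disjoint calls, so the number of words in $\Pi_j$ satisfies
\begin{equation}\label{eq:window}
\E|\Pi_j|\le 2(t+1)U|V_0|/\beta^j=2(t+1)U|V_j|.
\end{equation}

For $x\in V_0$, \emph{query $x$} asks whether $x$ is connected to $r_1$. Its answer reveals $f_{t+1}(y)$, where $y\in V_t$ is the ancestor of $x$. We consider each query as if it were the only one asked at the checkpoint. A \emph{probe} reads the whole state of one machine.

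\begin{lemma}\label{lem:probe}
Fix the random bits and the states. There is a set $R_0$ of at most $2t+1$ machines, including the coordinator, with the following property. Given $x$ and the names and states of the machines in $R_0$, a fixed procedure makes exactly $t$ adaptive probes and outputs a bit. If query $x$ uses at most $t$ words, this bit is the algorithm's answer.
\end{lemma}

\begin{proof}
If no query uses at most $t$ words, let $R_0$ contain just the coordinator. Otherwise fix one query $x_0$ that does. Let $R_0$ consist of the coordinator and all machines that send or receive during $x_0$.

During any query, a machine outside $R_0$ that has not yet received a message has the same view as during $x_0$, so it is silent. We can therefore simulate query $x$ round by round, probing a machine when it first receives a message. If the query uses at most $t$ words, this takes at most $t$ probes. We stop with output $0$ if more are needed, and pad with probes to the coordinator if fewer are needed.
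\end{proof}

\subsection{Selecting Representatives}

For $j=0,\dots,t$, we give each $y\in V_j$ a \emph{representative} among its descendants in $V_0$, and declare $y$ either \emph{good} or \emph{lost}. We also define a set $R_j$ of machines, and maintain the following invariant:
\begin{quote}
If $y\in V_j$ is good, the first $j$ probes for its representative are in $R_j$.
\end{quote}
Every vertex of $V_0$ is good and represents itself. For $j<t$, \emph{step $j$} passes from $V_j$ to $V_{j+1}$ as follows. Let $p=\beta^{-1/2}$.

\begin{enumerate}
\item For good $y\in V_j$, let $a(y)$ be the machine read by probe $j+1$ for its representative. A machine is \emph{popular} if it equals $a(y)$ for more than $|V_j|/\beta^3$ good vertices $y$. Fewer than $\beta^3$ machines are popular.
\item A good vertex $y$ \emph{collides} if $a(y)$ is not popular and $a(y)=a(y')$ for a good sibling $y'\ne y$.
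\item Every machine and every vertex of $V_j$ draws a new independent uniform number in $[0,1]$. A machine is \emph{sampled} if its number is at most $p$. Let $R_{j+1}$ consist of $R_j$, the popular machines and the sampled machines.
\item If $y$ is good, does not collide, and $a(y)$ is not popular, its \emph{priority} is the number of $a(y)$. Otherwise its priority is its own number.
\item Each $v\in V_{j+1}$ chooses its child $y$ of least priority and inherits the representative of $y$. It is good if $y$ is good, does not collide, and has priority at most $p$.
\end{enumerate}

If $v$ is good, then $a(y)$ is popular or sampled, so the invariant holds.

Condition on the updates, the checkpoint, the algorithm's random bits, and the numbers from earlier steps. The children of $v$ take their priorities from distinct draws, so the priorities are independent and uniform. Thus the chosen child is uniform, and its priority exceeds $p$ with probability $(1-p)^\beta\le e^{-\sqrt\beta}$. This has two consequences.

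First, whatever the updates, the checkpoint and the random bits are, each $x\in V_0$ becomes the representative of its ancestor in $V_t$ with probability exactly $\beta^{-t}$. By Lemma~\ref{lem:probe},
\begin{equation}\label{eq:correct}
\E\bigl|\{y\in V_t:\text{the procedure is correct for the representative of }y\}\bigr|\ge\tfrac23|V_t|.
\end{equation}
Second, let $\ell_j$ and $\kappa_j$ be the expected fractions of $V_j$ that are lost and that collide. Then $\ell_0=0$ and
\begin{equation}\label{eq:lost}
\ell_{j+1}\le\ell_j+\kappa_j+e^{-\sqrt\beta}.
\end{equation}

\subsection{The Encoding Argument}

Let $\cH_j$ consist of the algorithm's random bits, the index of the checkpoint, the numbers drawn in steps $0,\dots,j-1$, and all updates before the enclosing $\textsc{Phase}(j+1)$. It determines $f_1,\dots,f_j$ and the memory of every machine at the start of that phase. The map $f_{j+1}$ is independent of $\cH_j$.

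\begin{lemma}\label{lem:short}
For each $0\le j\le t$ there is a random string $Z_j$, from a prefix-free code, with $\E|Z_j|\le\eta|V_j|$ where $\eta=O(\log^{-3}n)$. The pair $(\cH_j,Z_j)$ determines the good vertices of $V_j$ and their representatives. It also determines the function $a$ of step $j$ if $j<t$, and the procedure's outputs for these representatives if $j=t$.
\end{lemma}

\begin{proof}
The string lists the names and states of the machines in $R_0$, and of those that were popular in steps $0,\dots,j-1$. It also lists the messages of $\Pi_j$ addressed to machines sampled in these steps.

A machine other than the coordinator has no input except its messages. So we can recover the state of each sampled machine by running it forward from the start of the phase. We then know the states of all machines in $R_j$. Together with $f_1,\dots,f_j$ and the numbers, this lets us repeat steps $0,\dots,j-1$. By the invariant, it also lets us run the procedure for the representative of each good vertex of $V_j$ through its first $j$ probes. This gives the next probe or the output.

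The listed states take $O(t\beta^3s\log n)$ bits, and $|V_j|\ge s\beta^5$. The numbers are independent of $\Pi_j$, and a machine is sampled in some step with probability at most $tp$. By~\eqref{eq:window}, the listed messages take $O(t^2pU|V_j|\log n)$ bits in expectation. Since $t\le\log n$ and $p\le(U\log n)^{-6}$, both terms are $O(|V_j|/\log^3n)$.
\end{proof}

The next standard lemma limits what a short string can achieve.

\begin{lemma}\label{lem:advice}
Let $\cH$ and $F$ be independent, and let $Z$ be a random string from a prefix-free code, which may depend on both. Suppose that a function $Y$ satisfies $\E_F\bigl[2^{Y(H,z,F)}\bigr]\le2^A$ for every value $H$ of $\cH$ and every codeword $z$. Then $\E\,Y(\cH,Z,F)\le A+\E|Z|$.
\end{lemma}

\begin{proof}
By the inequalities of Jensen and Kraft,
\[
\E\bigl[Y(\cH,Z,F)-|Z|\bigr]\le\log\E\bigl[2^{Y(\cH,Z,F)-|Z|}\bigr]\le\log\sum_z2^{-|z|}\,\E\bigl[2^{Y(\cH,z,F)}\bigr]\le A.\qedhere
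\]
\end{proof}

In both applications below, we set $Y=0$ when the pair $(H,z)$ cannot occur.

\begin{lemma}\label{lem:collide}
For every $j<t$ we have $\kappa_j\le6/\beta+2\eta$.
\end{lemma}

\begin{proof}
Write $N=|V_j|$. Fix values of $\cH_j$ and $Z_j$. They determine the good vertices and the function $a$. Call a vertex \emph{ordinary} if it is good and $a(y)$ is not popular. For a $\beta$-to-one map $F\colon V_j\to V_{j+1}$, group the ordinary vertices by the pair $(F(y),a(y))$. Let $Y$ be the number of ordinary vertices minus the number of groups. When $F=f_{j+1}$, at most $2Y$ vertices collide.

Now let $F$ be uniformly random, with $a$ still fixed. Generate $F$ by listing $V_j$ in random order and cutting the list into families of $\beta$ siblings. Then $Y$ counts the ordinary vertices that have the same value of $a$ as an earlier ordinary sibling. At any point, at most $\beta\cdot N/\beta^3$ of the unlisted vertices would add to $Y$ if listed next. Except for the last $N/\beta$ places, at least $N/\beta$ vertices are unlisted. Each of the earlier places therefore adds to $Y$ with conditional probability at most $1/\beta$. Hence
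\[
\E_F\bigl[2^Y\bigr]\le(1+1/\beta)^N\,2^{N/\beta}\le2^{3N/\beta}.
\]
Lemmas~\ref{lem:short} and~\ref{lem:advice}, applied with $F=f_{j+1}$, give $\E\,Y\le(3/\beta+\eta)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:lost} and Lemma~\ref{lem:collide},
\[
\ell_t\le t\bigl(6/\beta+2\eta+e^{-\sqrt\beta}\bigr)=o(1).
\]
Let $Y$ be the number of good $y\in V_t$ for whose representative the procedure is correct. By~\eqref{eq:correct},
\[
\E\,Y\ge\bigl(\tfrac23-o(1)\bigr)|V_t|.
\]

On the other hand, fixed values of $\cH_t$ and $Z_t$ determine the good vertices and a guess of $f_{t+1}(y)$ for each of them. Against a uniformly random map $V_t\to\{r_0,r_1\}$, these guesses are correct independently with probability $1/2$. So $\E[2^Y]\le(3/2)^{|V_t|}$ for such a map. Lemmas~\ref{lem:short} and~\ref{lem:advice}, applied with $F=f_{t+1}$, give
\[
\E\,Y\le\bigl(\log\tfrac32+\eta\bigr)|V_t|<0.6\,|V_t|.
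\]
For large $n$ the two bounds contradict each other.
\end{proof}

\end{document}
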